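\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\cV}{{\cal V}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\mathop{\rm tr}}
\begin{document}

\begin{center}
{\large\bf Linearization of extended nonlinear SUSY in any dimension\\[2mm]
and a sharp bound on the number of supercharges}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The relation between the nonlinear supersymmetric (SUSY) model and linear
SUSY theories is obtained in closed form for any spacetime dimension $d\ge2$,
any number $n$ of real supercharges and any finite off-shell multiplet,
including two-derivative interactions. A ghost-free theory of free scalars,
spinors and abelian gauge fields which reproduces the nonlinear model about
a SUSY breaking vacuum is shown to exist if and only if $d=2$ or $n\le 8$.
\end{abstract}

\noindent
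The Volkov-Akulov model \cite{VA} describes the Nambu-Goldstone (NG) fermions
of broken supersymmetry (SUSY) through a nonlinear (NL) realization. To
linearize it is to build a linear (L) supermultiplet from composites of these
fermions ({\it SUSY invariant relations}) in such a way that a LSUSY action
with a Fayet-Iliopoulos (FI) term becomes the NLSUSY action. For $N=1$ in four
dimensions ($d=4$) the general method is due to Ivanov and Kapustnikov
\cite{IK}; see also \cite{RUZ,STT1}. Shima, Tanii and Tsuda treated the $N=2$
vector multiplet at leading orders, and anticipated the same relation for the
standard multiplets of higher $N$ \cite{STT2}. In $d=2$, Shima and Tsuda
studied $N=3$ \cite{ST3} and derived the free $N=2$ relation to all orders
with superfields \cite{ST}, leaving higher $N$ and $d=4$ as open problems.

The result of \cite{ST} was later extended to Yukawa and gauge interactions
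\cite{STY,STQ}, and $N=2$ Goldstino superfields were constructed in $d=4$
\cite{KM}. Two results are available for general $N$. Tsuda showed that the
products of NG fermions with the Volkov-Akulov determinant form a linear
multiplet \cite{T}. Cribiori, Dall'Agata and Farakos obtained the $d=4$ NLSUSY
action from a constrained chiral superfield \cite{CDF}, whose unconstrained
action has $2N$ derivatives on the lowest scalar. These results leave open
for which $N$ the linear theory can have ordinary kinetic terms, as it does in
\cite{ST}. In this letter we answer this question. We first give (I) the SUSY
invariant relations and (II) the relation between the actions, for arbitrary
$d$, $N$ and off-shell multiplet. We then prove that (III) a ghost-free
linearization, in the sense defined below, exists for every $N$ in $d=2$, and
exists in $d\ge3$ precisely when there are at most eight real supercharges.

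We collect the NG fermions $\psi^i$ into $\chi=\kappa\psi$, which has $n$ real
components, and write
$\br{\zeta}{\eta}^a=i\bar\zeta^i\gamma^a\eta^i=-\br{\eta}{\zeta}^a$ for
anticommuting spinors.\footnote{The metric is $(+,-,\dots,-)$,
$a,b=0,\dots,d-1$ and $i,j=1,\dots,N$. Where Majorana spinors do not exist,
$\br{\zeta}{\eta}^a$ is the corresponding real bilinear of the SUSY algebra.
There are no central charges. The sign $\simeq$ means equality up to the
divergence of a local expression. In $d=2,3$ we take $\gamma^0=\sigma^2$,
$\gamma^1=i\sigma^1$ (and $\gamma^2=i\sigma^3$), so that Majorana spinors are
real, $\bar\zeta\eta=\bar\eta\zeta$ and
$\bar\zeta\gamma^a\eta=-\bar\eta\gamma^a\zeta$. In $d=3$,
$\gamma^a\gamma^b=\eta^{ab}+i\epsilon^{abc}\gamma_c$ with $\epsilon^{012}=1$.}
The NLSUSY transformation and action \cite{VA} are
\begin{gather}
\delta_\zeta\chi=\zeta+\xi^a\partial_a\chi,\qquad \xi^a=\br{\chi}{\zeta}^a,
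\label{NL}\\
S_{\rm NLSUSY}=-\frac1{2\kappa^2}\int d^dx\,|w|,\qquad
|w|=\det\left(\delta^a_b-\br{\chi}{\partial_b\chi}^a\right).
\label{VA}
\end{gather}
They satisfy $\delta_\zeta|w|=\partial_a(\xi^a|w|)$ and
$[\delta_1,\delta_2]=2\br{\zeta_1}{\zeta_2}^a\partial_a$.

By a {\it linear multiplet} we mean finitely many real fields $\varphi^I$ with
SUSY transformations $\delta_\zeta\varphi=Q(\zeta)\varphi$ and abelian gauge
transformations $\delta\varphi=R\Omega$. Here $Q(\zeta)$ and $R$ are matrices
of differential operators with constant coefficients, $Q(\zeta)$ is linear in
$\zeta$, and $R=0$ is allowed. Since
$\delta_1\delta_2\varphi=Q(\zeta_2)Q(\zeta_1)\varphi$, off-shell closure reads
\begin{equation}
[Q(\zeta),Q(\eta)]=-2\br{\zeta}{\eta}^a\partial_a+R\,U(\zeta,\eta),\qquad
Q(\zeta)R=R\,U'(\zeta),
\label{alg}
\end{equation}
for some operators $U,U'$ of the same kind. We assign the {\it weight} $1$ to
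$\partial_a$, $-\frac12$ to $\zeta$ and $\chi$, and $\Delta_I$ to $\varphi^I$,
and require that $\delta_\zeta$ preserve the weight. Coupling constants carry
no weight. In the usual multiplets, scalars and gauge potentials have weight
$0$, physical spinors have weight $\frac12$, and the auxiliary fields $F$ and
$D$ have weight $1$.

Let $v$ be a constant bosonic configuration whose nonzero entries have weight
$1$. We define
\begin{equation}
\varphi_v[\psi](x)=\int d^dy\;|w(y)|\;e^{Q(\chi(y))}\,v\,\delta^d(x-y),
\label{rel}
\end{equation}
where $Q$ acts on $x$. In practice one expands $e^{Q(\chi)}v\,|w|$, a series
which stops at order $n$, and places all the derivatives contained in $Q$ on
the far left. Thus $\varphi_v^I$ is a polynomial of weight $\Delta_I-1$ in
$\chi$ and its derivatives, and $\varphi_v[0]=v$.

\medskip\noindent
(I) {\it Eq.(\ref{rel}) gives SUSY invariant relations to all orders in
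$\psi$. That is, under (\ref{NL}),}
\begin{equation}
\delta_\zeta\varphi_v[\psi]=Q(\zeta)\varphi_v[\psi]+R\,\Omega_\zeta[\psi]
\label{equiv}
\end{equation}
{\it with a local gauge parameter $\Omega_\zeta[\psi]$.}
\medskip

To see this, put $G(\chi)=e^{Q(\chi)}v\,\delta^d(x-y)$. The total $y$
derivative of $G(\chi(y))$ is
$\partial_a\chi\cdot\partial G/\partial\chi-\partial G/\partial x^a$.
One integration by parts in $y$ therefore gives
\begin{align}
\delta_\zeta\varphi_v
&=\int d^dy\left[\partial_a(\xi^a|w|)\,G
+|w|\,(\zeta+\xi^a\partial_a\chi)\cdot\frac{\partial G}{\partial\chi}\right]
\nonumber\\
&=\int d^dy\,|w|\left[\zeta\cdot\frac{\partial G}{\partial\chi}
+\xi^a\frac{\partial G}{\partial x^a}\right].
\label{var}
\end{align}
By (\ref{alg}), an operator with $R$ as its left factor keeps this form when
it is multiplied on either side by $Q$ or $\partial_a$. Modulo such operators
the commutator in (\ref{alg}) is central, so that to first order in $\zeta$
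\begin{equation}
e^{Q(\chi+\zeta)}
=\left(1+Q(\zeta)-\tfrac12[Q(\zeta),Q(\chi)]\right)e^{Q(\chi)}
=\left(1+Q(\zeta)-\xi^a\partial_a\right)e^{Q(\chi)}.
\end{equation}
The last bracket in (\ref{var}) is then $Q(\zeta)G$ plus a pure gauge term,
which proves (\ref{equiv}).

As an example, take the general $d=2$, $N=2$ superfield $\cV(x,\theta)$, with
$Q(\zeta)=\zeta\cdot\partial/\partial\theta+\br{\zeta}{\theta}^a\partial_a$,
and let $v=-\frac1{8\kappa}(\bar\theta^i\theta^i)^2$, i.e.\ $D=1/\kappa$. The
operator $e^{Q(\chi)}$ shifts $\theta$ by $\chi$ and $x$ by
$\br{\chi}{\theta}$. The second shift drops out, because $v(\theta+\chi)$ is a
delta function setting $\theta=-\chi$. Hence
\begin{equation}
\cV=-\frac{1}{8\kappa}\,|w|
\left[(\bar\theta^i+\kappa\bar\psi^i)(\theta^i+\kappa\psi^i)\right]^2 .
\end{equation}
Its components are the relations found in \cite{ST}, and the same computation
for general $N$ gives the functionals of \cite{T}. Eq.(\ref{rel}) applies
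equally to short multiplets and to the Wess-Zumino gauge, and it requires no
constraints to be solved.

We turn to the actions. A Lagrangian is called invariant if it changes by a
divergence under the SUSY and gauge transformations of the multiplet.

\medskip\noindent
(II) {\it Let $\cL$ be an invariant Lagrangian which is a homogeneous
polynomial of degree $m\ge1$ in the fields and their derivatives. If $m\ge2$,
assume that its terms have weight at most $m$. Then}
\begin{equation}
\cL(\varphi_v[\psi])\simeq \cL(v)\,|w| .
\label{main}
\end{equation}

The proof uses the idea of \cite{IK} of transforming the NG fermion away at a
given point, but applies it to the field equations. Let
$E_I[\varphi]=\delta S/\delta\varphi^I$ and $(u,E)=\int d^dx\,u^IE_I$. Varying
the invariance conditions with respect to $\varphi$ gives
\begin{equation}
E[\varphi+R\Omega]=E[\varphi],\qquad
\left(e^{Q(\zeta)}u,\,E[\varphi]\right)
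=\left(u,\,E[e^{-Q(\zeta)}\varphi]\right)
\label{cov}
\end{equation}
for constant $\zeta$ and any $u$ of compact support, in particular for
$u=v\delta_y$ with $\delta_y(x)=\delta^d(x-y)$. Euler's identity gives
$m\cL\simeq\varphi^IE_I$. In it we insert (\ref{rel}), integrate by parts the
derivatives standing on the left of $\varphi^I_v$, and use (\ref{cov}) at each
fixed $y$:
\begin{align}
m\cL(\varphi_v)(y)
&\simeq|w(y)|\left(e^{Q(\chi(y))}v\delta_y,\,E[\varphi_v]\right)\nonumber\\
&=|w(y)|\;v^IE_I\!\left[e^{-Q(\chi(y))}\varphi_v\right](y).
\label{step}
\end{align}
The finite transformation generated by (\ref{NL}) is given by
\begin{equation}
\chi_\tau\big(x-\tau\br{\chi(x)}{\zeta}\big)=\chi(x)+\tau\zeta ,
\end{equation}
as one checks by differentiating in $\tau$ and using $\br{\zeta}{\zeta}=0$.
Choose $\tau=1$ and the constant parameter $\zeta=-\chi(y)$. The resulting
field $\chi'=\kappa\psi'$ obeys $\chi'(y)=0$. Integrating (\ref{equiv}) in
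$\tau$ shows that $e^{-Q(\chi(y))}\varphi_v[\psi]$ is gauge equivalent to
$\varphi_v[\psi']$. The factor multiplying $|w(y)|$ in (\ref{step}) is
therefore
\begin{equation}
v^IE_I\big[\varphi_v[\psi']\big](y),\qquad\chi'(y)=0 .
\label{factor}
\end{equation}
Now $v^IE_I$ has degree $m-1$ and weight at most $m-1$ (for $m=1$ it is a
constant). Replacing a field by its composite lowers the weight by one. So
(\ref{factor}) is a polynomial in $\chi'$ and its derivatives whose terms have
weight at most zero. Every differentiated $\chi'$ has positive weight. Each
nonconstant term thus contains an undifferentiated $\chi'$, and vanishes at
$y$. The constant term is $v^IE_I[v]=m\cL(v)$, and (\ref{main}) follows.

A general Lagrangian can be expanded about any constant $\varphi_0$ with
$Q(\zeta)\varphi_0=0$, for instance a constant value of the scalars. Each
order of the expansion is invariant by itself, since SUSY acts linearly. If
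each order obeys the weight condition, we obtain
\begin{equation}
\cL(\varphi_0+\varphi_v[\psi])\simeq
\cL(\varphi_0)+\big[\cL(\varphi_0+v)-\cL(\varphi_0)\big]\,|w|
\label{general}
\end{equation}
(order by order, if $\cL$ is not a polynomial). The condition holds for all
Lagrangians of weight at most $2$, which is the meaning of ``two-derivative''
here. These include sigma models, superpotentials, abelian $N=2$ prepotentials
in $d=4$, and gauge theories with four supercharges written with the full
superfield $\cV$, whose weight is $-1$. The coefficient of the NLSUSY action
is read off from the terms without derivatives. For example, the free action
of \cite{ST} has $\cL(v)=-\xi_0^2/2\kappa^2$ at $D=\xi_0/\kappa$, where
$\xi_0$ is the FI parameter. Adding charged matter with $F^i=\xi^i/\kappa$
replaces $\xi_0^2$ by $\xi_0^2-(\xi^i)^2$, in agreement with the explicit
calculation in \cite{STQ}.

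It remains to decide for which $d$ and $n$ a suitable linear theory exists. By
a {\it ghost-free FI model} we mean a Lorentz covariant linear multiplet with
an invariant Lagrangian
\begin{equation}
\cL=\cL_{\rm phys}+\tfrac12F\cdot\mu F-F\cdot\mu v,\qquad Q(\zeta)v\not\equiv0.
\label{FI}
\end{equation}
Here $\cL_{\rm phys}$ is a sum of standard massless kinetic terms of positive
norm. It may contain any number of scalars and of abelian vector or
antisymmetric tensor gauge fields (weight $0$), and of spin-$\frac12$ fields
(weight $\frac12$). The auxiliary fields $F$ may have any spin, statistics and
weight. The matrix $\mu$ is constant and nondegenerate, and $F\cdot\mu F$ has
weight $2$. The vacuum value $F=v$ is Lorentz invariant and has weight $1$,
and the last condition in (\ref{FI}) says that it breaks SUSY. No R-symmetry
is assumed. When $v\cdot\mu v=1/\kappa^2$, (II) gives
\begin{equation}
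S\big[\varphi_v[\psi]\big]=S_{\rm NLSUSY}+[\mbox{surface terms}].
\label{NLL}
\end{equation}

\noindent
(III) {\it If $d=2$, or if $n\le8$, there is a ghost-free FI model satisfying
(\ref{NLL}). If $d\ge3$ and $n>8$, there is no ghost-free FI model at all.}
\medskip

We begin with $d=2$. In terms of the two components $\zeta^i_\pm$ of
$\zeta^i$, and with $\partial_\pm=\partial_0\pm\partial_1$, one has
$\br{\zeta}{\eta}^a\partial_a
=i\zeta^i_+\eta^i_+\partial_++i\zeta^i_-\eta^i_-\partial_-$.
Choose real $r\times r$ matrices $\rho_1,\dots,\rho_N$ with
\begin{equation}
\rho_i\rho_j^T+\rho_j\rho_i^T=\rho_i^T\rho_j+\rho_j^T\rho_i=2\delta_{ij}.
\label{rho}
\end{equation}
They exist for all $N$: multiplication by the generators of the Euclidean
Clifford algebra, from its even to its odd part, gives $r=2^{N-1}$. Such
matrices define worldline multiplets \cite{GR}, and we use the tensor product
of a left-moving and a right-moving one, as in \cite{H}. The fields are real
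$r\times r$ matrices $(B,\lambda_+,\lambda_-,D)$ of weights
$(0,\frac12,\frac12,1)$. With $Z_\pm=\zeta^i_\pm\rho_i$, they transform as
\begin{equation}
\begin{aligned}
\delta B&=iZ_+\lambda_++i\lambda_-Z_-^T,&
\delta\lambda_+&=-Z_+^T\partial_+B+DZ_-^T,\\
\delta D&=-iZ_+^T\partial_+\lambda_-+i\partial_-\lambda_+Z_-,\quad&
\delta\lambda_-&=Z_+D+\partial_-B\,Z_- .
\end{aligned}
\label{2d}
\end{equation}
For parameters of equal chirality, (\ref{rho}) gives
$Z_1Z_2^T-Z_2Z_1^T=Z_1^TZ_2-Z_2^TZ_1=2\zeta_1^i\zeta_2^i$, which produces the
translation $2i\zeta^i_{1\pm}\zeta^i_{2\pm}\partial_\pm$ on each field. The
terms of mixed chirality in $\delta_1\delta_2(B,\lambda_+,\lambda_-,D)$ are
\begin{multline}
i\big(Z_{1+}DZ_{2-}^T,\;-Z_{1+}^T\partial_+\lambda_-Z_{2-}^T,\\
Z_{1+}\partial_-\lambda_+Z_{2-},\;-Z_{1+}^T\Box B\,Z_{2-}\big)
+(1\leftrightarrow2),
\end{multline}
and they cancel in the commutator. The algebra thus closes off shell. We take
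\begin{equation}
\cL=\tfrac12\tr\left(\partial_+B^T\partial_-B+i\lambda_+^T\partial_-\lambda_+
+i\lambda_-^T\partial_+\lambda_-+D^TD\right)-\frac{\tr D}{\kappa\sqrt r}.
\label{2dL}
\end{equation}
The FI term is invariant because $\delta D$ is a divergence. The rest gives
\begin{equation}
\delta\cL\simeq\tr\left(-\delta B^T\Box B+i\delta\lambda_+^T\partial_-\lambda_+
+i\delta\lambda_-^T\partial_+\lambda_-+\delta D^TD\right).
\end{equation}
For $\zeta_+$ the first term cancels the second up to a divergence, and the
third cancels the fourth. For $\zeta_-$ the first cancels the third in the
same way, and the second cancels the fourth. So (\ref{2dL}) is a ghost-free FI
model with $v={\bf 1}/(\kappa\sqrt r)$, and (\ref{NLL}) holds for every $N$.
The chiral cases $(p,q)$ follow by taking $N=\max(p,q)$ and keeping a subset
of the parameters.

The composites can be written out in full. Put $X_\pm=\kappa\psi^i_\pm\rho_i$,
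$K_\pm=\mp iX_\pm^TX_\pm\partial_\pm$,
${\cal C}_\pm=\sum_kK_\pm^k/(2k)!$ and ${\cal S}_\pm=\sum_kK_\pm^k/(2k+1)!$.
The two chiral parts of $Q$ commute. Exponentiating them in turn, we find
\begin{equation}
\begin{aligned}
B&=iX_+{\cal S}_+\,v\,{\cal S}_-X_-^T\,|w|,\quad&
\lambda_+&={\cal C}_+\,v\,{\cal S}_-X_-^T\,|w|,\\
D&={\cal C}_+\,v\,{\cal C}_-\,|w|,&
\lambda_-&=X_+{\cal S}_+\,v\,{\cal C}_-\,|w|,
\end{aligned}
\label{2drel}
\end{equation}
with the derivatives of $K_\pm$ placed on the far left. This multiplet also
shows that the weight condition in (II) is needed. For $N=r=1$, the invariant
$B\Box D+i\lambda_+\Box\lambda_-$ has degree $2$ and weight $3$. It vanishes
at $v$, but on (\ref{2drel}) it contains $i\psi_-\Box\psi_+$, which is not a
divergence.

For $d\ge3$ and $n\le8$ we use the abelian $(1,0)$ vector multiplet in $d=6$
\cite{HST}. It consists of a vector $A_a$, a spinor $\lambda$ and a real
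triplet $\vec D$, with weights $0,\frac12,1$. Its linear transformations close
off shell up to a gauge transformation. The variation $\delta\vec D$ is a
divergence, and $\delta\lambda$ contains a term proportional to
$\vec D\cdot\vec\sigma\,\zeta$. The sum of the Maxwell term, the Dirac term
and $\frac12\vec D^2$ is invariant. Adding $-\vec v\cdot\vec D$ with
$|\vec v|=1/\kappa$ gives a ghost-free FI model. Dimensional reduction gives
one with $n=8$ in $d=5,4,3$. Every SUSY algebra with $d\ge3$ and $n\le8$ is
contained in one of these (up to parity), so (II) gives (\ref{NLL}) in all
these cases.

We now prove the negative part of (III). Suppose that a ghost-free FI model
exists for some $d\ge3$. Taking all fields independent of
$x^3,\dots,x^{d-1}$ gives such a model in $d=3$ with $N=n/2$. Its physical
fields are scalars $B$, vectors $A_a$ and Majorana spinors $\lambda$, each
regarded as a column of fields, and possibly forms of rank two or three, which
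do not propagate. The gauge parameter in (\ref{alg}) is local in the fields.
It is therefore independent of the extra coordinates as well, and does not
shift the scalars.

The auxiliary fields can be removed as follows. By (\ref{cov}), SUSY maps
solutions to solutions, so $\delta_\zeta F=0$ on every solution. Set $F=v$ in
the transformations of the physical fields. These transformations leave
$\cL_{\rm phys}$ invariant, because the rest of (\ref{FI}) is stationary at
$F=v$. They also obey the SUSY algebra on solutions, because $\delta_\zeta F$
vanishes there. Let $f^a=-\epsilon^{abc}\partial_bA_c$, so that
\begin{equation}
\cL_{\rm phys}=\tfrac12\partial_aB\cdot\partial^aB-\tfrac12f_a\cdot f^a
+\tfrac i2\bar\lambda\cdot\gamma^a\partial_a\lambda+\cdots ,
\end{equation}
where dots stand for terms with the forms of higher rank. Weight and Lorentz
covariance force
\begin{equation}
\delta B=P_i\,\bar\zeta^i\lambda,\qquad
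\delta A_a=iV_i\,\bar\zeta^i\gamma_a\lambda
\label{dB}
\end{equation}
with real matrices $P_i$ and $V_i$. Invariance requires that
$-\delta B\cdot\Box B-\epsilon^{abc}\partial_bf_a\cdot\delta A_c
+i\bar\lambda\cdot\gamma^a\partial_a\delta\lambda+\cdots$ vanish. This fixes
$\gamma^a\partial_a\delta\lambda$, and hence fixes $\delta\lambda$ up to a
constant:
\begin{equation}
\delta\lambda=-i\gamma^a\zeta^i\,\Gamma_i^Th_a+M_i\zeta^i+\cdots,\qquad
\Gamma_i=\begin{pmatrix}P_i\\V_i\end{pmatrix},\quad
h_a=\begin{pmatrix}\partial_aB\\f_a\end{pmatrix}.
\label{dl}
\end{equation}
The constant has the form $M_i\zeta^i$, with real columns $M_i$, because $v$
is Lorentz invariant. The vacuum is a solution, so $Q(\zeta)v$ has no
auxiliary components and equals this constant. SUSY breaking thus means
\begin{equation}
{\cal M}\equiv\sum_i|M_i|^2>0 .
\end{equation}

Next we impose the algebra on the bosons. Define
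\begin{equation}
s^{ij}=\bar\zeta_2^i\zeta_1^j-\bar\zeta_1^i\zeta_2^j,\qquad
t_a^{ij}=i\bar\zeta_1^i\gamma_a\zeta_2^j+i\bar\zeta_1^j\gamma_a\zeta_2^i .
\end{equation}
The first is antisymmetric and the second symmetric in $ij$, and they are
otherwise linearly independent. The translation parameter is $t_a=t_a^{ii}$.
Consider configurations in which $B$ and $A_a$ are arbitrary linear functions
of $x$ and the other physical fields vanish. They are solutions, and on them
(\ref{dB}) and (\ref{dl}) give
\begin{align}
[\delta_1,\delta_2]B&=t^{ij}_a\,P_i\Gamma_j^Th^a+s^{ij}P_iM_j,
\label{cB}\\
[\delta_1,\delta_2]A_a&=V_i\Gamma_j^T
\left(s^{ij}h_a-\epsilon_{abc}h^b\,t^{c\,ij}\right)-t_a^{ij}\,V_iM_j .
\label{cA}
\end{align}
Since $t^c\partial_cA_a=-\epsilon_{abc}f^bt^c+\partial_a(t^cA_c)$, these must
equal $t^a\partial_aB$ and $-\epsilon_{abc}f^bt^c+\partial_a\Omega$
respectively. The parameter $\Omega$ is local and linear in the fields, so on
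our configurations
$\partial_a\Omega=\alpha\,\partial_aB+\beta^b\partial_aA_b$ with constant
matrices $\alpha$ and $\beta^b$. Setting $B=A_a=0$, we obtain
\begin{equation}
P_iM_j=P_jM_i,\qquad V_iM_j=-V_jM_i .
\label{M}
\end{equation}
Taking $B=0$ and $\partial_aA_b$ symmetric then gives $\beta^b=0$. The terms
linear in $h$ in (\ref{cB}), together with the terms containing
$\epsilon_{abc}$ in (\ref{cA}), give the first of the relations
\begin{equation}
\Gamma_i\Gamma_j^T+\Gamma_j\Gamma_i^T=2\delta_{ij},\qquad
V_iV_j^T=\delta_{ij}.
\label{Cl}
\end{equation}
The part of the second relation symmetric in $ij$ is a block of the first. Its
antisymmetric part holds because the remaining term
$s^{ij}V_i\Gamma_j^Th_a$ must equal $\alpha\,\partial_aB$, which does not
contain $f_a$.

The matrices $\Gamma_i$ are square, by the usual counting of states. On plane
waves of fixed nonzero null momentum, taken modulo gauge transformations, a
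suitable supercharge squares to a nonzero number, so there are as many bosonic
as fermionic polarizations. In $d=3$ each scalar, vector and Majorana spinor
has one polarization, and the forms of higher rank have none. Each $\Gamma_i$
is therefore orthogonal, and (\ref{Cl}) also implies
\begin{equation}
\Gamma_i^T\Gamma_j+\Gamma_j^T\Gamma_i=2\delta_{ij}.
\label{Cl2}
\end{equation}
This is the familiar Clifford structure of massless multiplets in $d=3$
\cite{dWTN}.

The bound comes from evaluating in two ways the norm of
$z_{ij}=\Gamma_iM_j-\Gamma_jM_i$. On the one hand, (\ref{Cl2}) gives
\begin{equation}
\sum_{i,j}|z_{ij}|^2
=2N{\cal M}-2\sum_{i,j}M_j^T\Gamma_i^T\Gamma_jM_i
=(2N-4){\cal M}+2\Big|\sum_i\Gamma_iM_i\Big|^2 .
\label{lower}
\end{equation}
On the other hand, by (\ref{M}) the scalar block of $z_{ij}$ vanishes and its
vector block is $2V_iM_j$. By the second relation in (\ref{Cl}), the matrix
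$\Pi=\sum_iV_i^TV_i$ is an orthogonal projector (zero if there are no
vectors). Hence
\begin{equation}
\sum_{i,j}|z_{ij}|^2=4\sum_jM_j^T\,\Pi\,M_j\le4{\cal M}.
\label{upper}
\end{equation}
Comparing (\ref{lower}) with (\ref{upper}), we arrive at
\begin{equation}
(N-4)\,{\cal M}+\Big|\sum_i\Gamma_iM_i\Big|^2\le0 .
\label{bound}
\end{equation}
Since ${\cal M}>0$, it follows that $N\le4$, i.e.\ $n\le8$. This completes the
proof of (III).

The bound does not depend on our choice (\ref{rel}) of composites, since it
excludes the SUSY breaking vacuum itself. It also survives the addition of
masses and interactions, as long as SUSY acts linearly. Indeed, let an
invariant Lagrangian of weight at most $2$ have a Lorentz invariant constant
solution $\varphi_0+v$ as in (\ref{general}), with $Q(\zeta)v\not\equiv0$. In
the expansion about $\varphi_0$, the terms of given degree and weight are
separately invariant. Only the linear terms of weight $1$ and the quadratic
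terms of weight $2$ enter the equations for the fields of weight $1$ at $v$.
If those quadratic terms have the form in (\ref{FI}), the two parts together
are a ghost-free FI model, and (III) applies.

The absence of FI terms in the usual gauge theories with sixteen supercharges
is well known, and SUSY deformations of superconformal theories were
classified in \cite{CDI}. The inequality (\ref{bound}) needs no conformal
symmetry. It allows any number of multiplets, any replacement of scalars by
dual gauge fields, and all $N\ge5$ in $d=3$. It uses the algebra only on
solutions, and so it is independent of the counting arguments against
auxiliary fields \cite{SR}.

To sum up, the free $d=2$, $N=2$ relation of \cite{ST} is one case of
Eqs.(\ref{rel}) and (\ref{general}), which hold for every $d$ and $N$ and
include interactions. As in \cite{ST}, the relation is an identity between
actions after the composites are substituted. For scalars, spinors and abelian
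gauge fields, (III) settles the expectation of \cite{STT2}. It is realized for
all $N$ in $d=2$ by Eqs.(\ref{2dL}) and (\ref{2drel}). In higher dimensions it
is realized exactly for $N\le4$ in $d=3$, for $N\le2$ in $d=4$, and for
minimal SUSY in $d=5,6$. Our bound does not cover free gauge fields of spin
$\frac32$ or more, algebras with central charges, or theories whose SUSY
transformations are nonlinear in the fields. Whether one of these gives a
ghost-free counterpart of the NLSUSY model for $N\ge3$ in $d=4$ is not decided
here.

\end{document}
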